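\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\fa}{\quad\text{for all }\,}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

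\title[Rigidity and structural stability with additive noise]{Rigidity, structural stability and the dichotomy spectrum for random dynamical systems with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when two stochastic differential equations with additive noise are uniformly topologically equivalent. For $\rmd x=(\alpha x-x^3)\,\rmd t+\sigma\,\rmd W_t$, Callaway, Doan, Lamb and Rasmussen showed that negative and positive values of $\alpha$ are inequivalent, and that the dichotomy spectrum loses hyperbolicity at $\alpha=0$.\\[0.1cm]
We show that these two phenomena are linked in every dimension. A dissipative equation with a random fixed point and bounded Jacobian is structurally stable if and only if its dichotomy spectrum is hyperbolic. If the spectrum of a dissipative equation contains a positive number and the Jacobians have no common invariant subspace, then the equivalence class determines the drift up to a translation.\\[0.1cm]
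We also classify all dissipative scalar equations with polynomial drift. For the pitchfork family, the pair $(\max\{\alpha,0\},\sigma)$ is a complete invariant.
\end{abstract}

\maketitle

\section{Introduction}

Whether a bifurcation survives the addition of noise depends on when two random dynamical systems are regarded as the same. The classical criteria \cite{Arnold} compare stationary densities (P-bifurcations), or invariant measures and their Lyapunov exponents (D-bifurcations). The standard test case is
\begin{equation}\label{pitch}
  \rmd x=(\alpha x-x^3)\,\rmd t+\sigma\,\rmd W_t\,,\qquad \alpha\in\R,\ \sigma>0\,.
\end{equation}
Crauel and Flandoli \cite{CF} proved that for every $\alpha$, the random attractor of \eqref{pitch} is a single random fixed point with negative Lyapunov exponent. Callaway, Doan, Lamb and Rasmussen \cite{CDLR} then introduced the dichotomy spectrum and uniform topological equivalence for random dynamical systems, and found that both detect a transition:
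\begin{itemize}
\item[(i)] The dichotomy spectrum at the random fixed point is $[-\infty,\alpha]$, so it is hyperbolic only for $\alpha<0$ \cite[Theorem~4.4]{CDLR}.
\item[(ii)] A system with $\alpha<0$ is not uniformly topologically equivalent to one with $\alpha>0$ \cite[Theorem~5.5]{CDLR}.
\end{itemize}

Later work has concentrated on (i) and on finite-time Lyapunov exponents. It covers the Hopf normal form \cite{DELR}, L\'evy noise \cite{HL}, stochastic partial differential equations \cite{BEN,BPZ} and large deviations \cite{BBBE}. Random circle homeomorphisms have been classified up to topological conjugacy, without uniformity, in \cite{DLNR}. To our knowledge, it has not been decided whether two different values of $\alpha$ of the same sign are uniformly equivalent, nor whether there is a general relation between (i) and (ii).

In this paper, we consider the equation
\begin{equation}\label{sde}
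  \rmd x=f(x)\,\rmd t+\rmd W_t
\end{equation}
in $\R^d$; an invertible constant noise matrix can be removed by a linear change of variables. Suppose that $f$ is of class $C^2$ and dissipative (Definition~\ref{def:diss}), and that \eqref{sde} has a random fixed point with dichotomy spectrum $\Sigma$. We obtain the following results:
\begin{itemize}
\item[(i)] \emph{Rigidity.} If $\sup\Sigma>0$ and the matrices $Df(x)$ have no common nontrivial invariant subspace, then the only drifts uniformly equivalent to $f$ are its translates (Theorem~\ref{thm:rigid}). Neither of these two conditions can be dropped.
\item[(ii)] \emph{Structural stability.} If $Df$ is bounded, then \eqref{sde} is structurally stable with respect to uniform equivalence if and only if $0\notin\Sigma$ (Theorem~\ref{thm:stab}).
\item[(iii)] \emph{Classification.} For $d=1$ and polynomial $f$, we determine all uniform equivalence classes (Theorem~\ref{thm:poly}). In particular, the systems \eqref{pitch} with parameters $(\alpha,\sigma)$ and $(\beta,\tau)$ are uniformly equivalent if and only if
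\[
  \max\{\alpha,0\}=\max\{\beta,0\}\quad\text{and}\quad\sigma=\tau\,.
\]
\end{itemize}
Thus the value $\alpha=0$ separates a single equivalence class from a continuum of classes, and every $\alpha\ge0$ is a bifurcation point in the sense of \cite{CDLR}. Result (ii) is a nonlinear random counterpart of Palmer's theorems on linear nonautonomous equations \cite{Palmer1,Palmer2}. For $d\ge2$, we do not classify drifts with a common invariant subspace or with $\sup\Sigma=0$.

As in \cite{CDLR,BPZ}, we use the full support of Wiener measure to treat the noise as a control. The main task is to find a control that shrinks a neighbourhood of one solution to a point while keeping a second solution at a distance. In one dimension a constant force does this. In higher dimensions we combine the classical linearising limits of Poincar\'e and Koenigs with Liouville's theorem for quasiregular maps. Related questions about contraction and entrainment under additive inputs are discussed in \cite{DS}.

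Section~\ref{sec:control} translates the dichotomy spectrum and uniform equivalence into statements about controlled solutions. Rigidity is proved in Section~\ref{sec:rigid}, and structural stability is characterised in Section~\ref{sec:stab}. Section~\ref{sec:poly} treats polynomial drifts and the pitchfork bifurcation. Background material and quoted theorems are collected in the appendix.

\section{Random fixed points and controlled solutions}\label{sec:control}

In this section, we derive deterministic consequences of the existence of a uniform conjugacy. We write $B_r(x)$ for the closed ball of radius $r$ about $x$, and $B_r:=B_r(0)$. Spaces of continuous maps carry the topology of locally uniform convergence.

We call $f\in C^1(\R^d,\R^d)$ a \emph{drift} if for every $x_0\in\R^d$ and every continuous path $w$ with $w(0)=0$, the equation
\begin{equation}\label{inteq}
  x(t)=x_0+\int_0^t f(x(s))\,\rmd s+w(t)
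\end{equation}
has a solution for all $t\ge0$. The solution $\vp_f(t,w)x_0$ is continuous in $(t,w,x_0)$ and injective in $x_0$. A \emph{random fixed point} of $f$ is an $\cF_{-\infty}^0$-measurable map $a:\Omega\to\R^d$ such that, almost surely, $\vp_f(t,\omega)a(\omega)=a(\theta_t\omega)$ for all $t\ge0$.

\begin{definition}[Uniform topological equivalence \cite{CDLR}]\label{def:ute}
Let $a,b$ be random fixed points of the drifts $f,g$. Then $(f,a)$ and $(g,b)$ are \emph{topologically equivalent} if there are homeomorphisms $h_\omega$ of $\R^d$, with $h_\omega^{\pm1}(x)$ measurable in $\omega$, such that for every $t\ge0$, almost surely,
\[
  h_{\theta_t\omega}\circ\vp_f(t,\omega)=\vp_g(t,\omega)\circ h_\omega\quad\text{and}\quad h_\omega(a(\omega))=b(\omega)\,.
\]
They are \emph{uniformly equivalent} if $h$ can be chosen so that, in addition, for every $\eps>0$ there is a $\delta>0$ with
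\[
  h_\omega B_\delta(a(\omega))\subset B_\eps(b(\omega))\quad\text{and}\quad h_\omega^{-1}B_\delta(b(\omega))\subset B_\eps(a(\omega))\quad\text{almost surely}\,.
\]
We call $(f,a)$ \emph{rigid} if for every $(g,b)$ uniformly equivalent to it, there is a $c\in\R^d$ with $g(\cdot+c)=f$ and $b=a+c$ almost surely.
\end{definition}

A translate of $(f,a)$ is always uniformly equivalent to $(f,a)$, so rigidity says that the equivalence class is as small as possible.

Let $\cS_f$ be the closure of the set of all maps $\vp_f(t,w)$, and let $\cS_{f,g}$ be the closure of the set of all pairs $(\vp_f(t,w),\vp_g(t,w))$. Concatenation of paths shows that both are semigroups. Taking $w(s)=sc/t$ and letting $t\to0$, we see that $\cS_f$ contains every translation $x\mapsto x+c$, and that $\cS_{f,g}$ contains every pair of equal translations.

\begin{lemma}\label{lem:supp}
Let $a,b$ be random fixed points of $f,g$, let $Z$ be the support of the law of $b-a$, and let $E$ be the linear span of $Z-Z$. Then the following statements hold:
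\begin{itemize}
\item[(i)] The support of the law of $(a,b)$ is $M=\{(x,x+z):x\in\R^d,\ z\in Z\}$, and every element of $\cS_{f,g}$ maps $M$ into itself.
\item[(ii)] Every closed subgroup of $\R^d$ that contains $Z-Z$ contains $E$.
\item[(iii)] $g(x+z)-f(x)\in E$ and $Df(x)E\subset E$ for all $x\in\R^d$ and $z\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $M$ denote the support. The pair $(a,b)$ is independent of $\omega|_{[0,t]}$, and the latter has full support. Since $(\vp_f(t,\omega)a,\vp_g(t,\omega)b)$ has the same law as $(a,b)$, continuity shows that $M$ is mapped into itself by $(\vp_f(t,w),\vp_g(t,w))$ for every $w$, and hence by all of $\cS_{f,g}$. Invariance under pairs of equal translations gives the stated form of $M$.

(ii) Almost surely, $t\mapsto(b-a)(\theta_t\omega)$ is a continuous path in $Z$. If $Z$ were a disjoint union of nonempty closed sets $Z_1,Z_2$, then $\{b-a\in Z_1\}$ would be an almost invariant event with probability in $(0,1)$, contrary to ergodicity. So $Z-Z$ is connected, and it contains $0$. The assertion follows because the identity component of a closed subgroup of $\R^d$ is a linear subspace.

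(iii) By (i), we have $\vp_g(t,0)(x+z)-\vp_f(t,0)x\in Z\subset z+E$. Differentiation at $t=0$ gives the first claim. Applying it to $(x,z)$ and to $(x+z-z',z')$ yields $f(x+z-z')-f(x)\in E$ for all $z,z'\in Z$. The periods of the continuous map $f \bmod E$ form a closed subgroup, which contains $E$ by (ii). Hence $Df(x)E\subset E$.
\end{proof}

Next we compute the top of the dichotomy spectrum $\Sigma$ of the fundamental matrix $\Phi(t,\omega)$ of $\dot v=Df(a(\theta_t\omega))v$. Define
\[
  \cL_t:=\big\{e^{t_kDf(x_k)}\cdots e^{t_1Df(x_1)}: k\ge1,\ x_i\in\R^d,\ t_i\ge0,\ t_1+\dots+t_k=t\big\}
\]
and
\[
  \Lambda(f):=\inf\Big\{\gamma\in\R:\ \sup_{t\ge0}\,\sup_{A\in\cL_t}e^{-\gamma t}\|A\|<\infty\Big\}\in(-\infty,\infty]\,.
\]

\begin{proposition}\label{prop:spec}
The support of the law of $\Phi(t,\cdot)$ is the closure of $\cL_t$, and $\sup\Sigma=\Lambda(f)$. If $d=1$, then $\Sigma=[\inf f',\sup f']$.
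\end{proposition}

\begin{proof}
Lemma~\ref{lem:supp}(i) with $g=f$ and $b=a$ shows that $a$ has full support. Every continuous path solves \eqref{inteq} for some $x_0$ and $w$. Thus $s\mapsto a(\theta_s\omega)$ has full support in $C([0,t],\R^d)$. The fundamental matrix along a path is continuous under bounded almost everywhere convergence of paths, and in this sense continuous paths and step functions approximate each other. This proves the first claim.

Consequently, $\|\Phi(t,\omega)\|\le Ke^{\gamma t}$ holds almost surely for all $t\ge0$ if and only if the same bound holds on every $\cL_t$. If $\gamma>\Lambda(f)$, there is therefore an exponential dichotomy with growth rate $\gamma$ and projector $\id$. Conversely, if $\gamma>\sup\Sigma$, then the projector at $\gamma$ is $\id$ (see Appendix), so that $\gamma\ge\Lambda(f)$. For $d=1$, the projector is $0$ or $\id$, and the closure of $\cL_t$ is the closure of $\{e^{tf'(x)}:x\in\R\}$. This gives the last claim.
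\end{proof}

The \emph{collapse set} of a sequence of continuous maps $\phi_n:\R^d\to\R^d$ is the open set of all points that have a neighbourhood $O$ with $\operatorname{diam}\phi_n(O)\to0$. If it is all of $\R^d$, then covering a segment by finitely many such neighbourhoods shows that $|\phi_n(x)-\phi_n(y)|\to0$ for all $x,y$.

\begin{lemma}\label{lem:collapse}
Let $(f,a)$ and $(g,b)$ be uniformly equivalent, and let $(\phi_n,\psi_n)\in\cS_{f,g}$. Then the collapse sets $\mathcal C$ of $(\phi_n)$ and $\mathcal C'$ of $(\psi_n)$ satisfy $\mathcal C'=\mathcal C+z$ for every $z\in Z$.
\end{lemma}

\begin{proof}
Put $\osc(\phi,x,r):=\max_{|u|\le r}|\phi(x+u)-\phi(x)|$, which is continuous in $(\phi,x)$. By Definition~\ref{def:ute}, there are $r'=r'(r)>0$ and $\delta=\delta(\eps)>0$ such that for every $t\ge0$, the implication
\[
  \osc(\phi,x,r)<\delta\quad\Longrightarrow\quad\osc(\psi,y,r')\le\eps
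\]
holds almost surely for $(\phi,\psi,x,y)=(\vp_f(t,\omega),\vp_g(t,\omega),a(\omega),b(\omega))$. The implication defines a closed set of quadruples. By independence and full support, it holds for all $(\phi,\psi)\in\cS_{f,g}$ and $(x,y)\in M$. This gives $\mathcal C+z\subset\mathcal C'$, and the other inclusion follows by symmetry.
\end{proof}

We call $f$ \emph{irreducible} if no subspace other than $\{0\}$ and $\R^d$ is invariant under all the matrices $Df(x)$. This is automatic for $d=1$.

\begin{proposition}\label{prop:crit}
Let $f$ be an irreducible drift with a random fixed point $a$. Suppose that some sequence in $\cS_f$ has a collapse set $\mathcal C$ different from $\emptyset$ and $\R^d$. Then $(f,a)$ is rigid.
\end{proposition}

\begin{proof}
Changing the $n$-th map by at most $1/n$ on $B_n$ does not change $\mathcal C$, so we may assume that the sequence is $\vp_f(t_n,w_n)$. Let $(g,b)$ be uniformly equivalent to $(f,a)$, and apply Lemma~\ref{lem:collapse} with $\psi_n=\vp_g(t_n,w_n)$. It shows that $\mathcal C$ is invariant under translation by $Z-Z$. The translations that preserve an open set form a closed group, so $\mathcal C+E=\mathcal C$ by Lemma~\ref{lem:supp}(ii). Hence $E\ne\R^d$. By Lemma~\ref{lem:supp}(iii) and irreducibility, $E=\{0\}$. Thus $Z=\{c\}$, and Lemma~\ref{lem:supp}(iii) gives $g(x+c)=f(x)$.
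\end{proof}

\section{Rigidity of systems with positive dichotomy spectrum}\label{sec:rigid}

This section shows that a positive point of the dichotomy spectrum yields a sequence as in Proposition~\ref{prop:crit}.

\begin{definition}[Dissipativity]\label{def:diss}
A function $f\in C^1(\R^d,\R^d)$ is \emph{dissipative} if for some inner product on $\R^d$ and some $\kappa,R>0$,
\begin{equation}\label{diss}
  \langle f(x)-f(y),x-y\rangle\le\kappa\,|x-y|\,(R-|x-y|)\fa x,y\in\R^d\,.
\end{equation}
\end{definition}

We use this inner product from now on. Condition \eqref{diss} is preserved, with a larger $R$, when a bounded function is added to $f$.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $f\in C^2(\R^d,\R^d)$ be dissipative and irreducible, and let $a$ be a random fixed point with dichotomy spectrum $\Sigma$. If $\sup\Sigma>0$, then $(f,a)$ is rigid.
\end{theorem}

Nothing is assumed about the second system in Definition~\ref{def:ute} beyond $g$ being a drift. We prepare the proof with two lemmas.

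\begin{lemma}\label{lem:diss}
A dissipative $f$ is a drift, and the following statements hold:
\begin{itemize}
\item[(i)] $|\phi(x)-\phi(y)|\le\max\{R,|x-y|\}$ for all $\phi\in\cS_f$ and $x,y\in\R^d$.
\item[(ii)] For every $x$, the time-$t$ maps of $f_x(u):=f(x+u)-f(x)$ lie in $\cS_f$.
\item[(iii)] $\cS_f$ contains the semiflow $(H^t)_{t\ge0}$ of a vector field as smooth as $f$, such that $H^t(0)=0$ and $H^t$ has Lipschitz constant at most $e^{-\kappa t/2}$. Moreover, $DH^t(0)=e^{tQ}$, where $Q$ is an average of matrices $Df(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a solution of \eqref{inteq}, $y=x-w$ satisfies $\frac{\rmd}{\rmd t}|y|\le\kappa(R-|y|)+|f(w)|$, so $f$ is a drift. Statement (i) follows from \eqref{diss}. The time-$t$ map of $f_x$ is $u\mapsto\vp_f(t,w)(x+u)-x$ with $w(s)=-sf(x)$, which proves (ii).

For (iii), let $\bar f$ be the average of $f_x$ over $x\in B_\varrho$, and let $|v|=1$. By \eqref{diss}, the integral of $\langle Df\,v,v\rangle$ over a segment of length $l$ parallel to $v$ is at most $\kappa(R-l)$. Fubini's theorem gives $\langle D\bar f(u)v,v\rangle\le-\kappa+O(1/\varrho)$, uniformly in $u$ and $v$. Fix $\varrho$ so large that this is at most $-\kappa/2$, and let $H^t$ be the semiflow of $\bar f$. All averages of the fields $f_x$ leave the balls $B_r$, $r\ge R$, forward invariant. By (ii) and the Lie--Trotter formula, the time-$t$ maps of finite convex combinations of the $f_x$ lie in $\cS_f$. These combinations approximate $\bar f$ locally uniformly, so $H^t\in\cS_f$ by Gronwall's inequality.
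\end{proof}

The next lemma is a version of the estimates behind the linearisations of Poincar\'e and Koenigs.

\begin{lemma}\label{lem:dist}
Let $P\in C^2(\R^d,\R^d)$ with $P(0)=0$. Let $A=DP(0)$ have spectral radius $\lambda>0$, and put $p_n:=\|A^n\|$.
\begin{itemize}
\item[(i)] If $\lambda>1$, then the maps $P^n(\cdot/p_n)$ are bounded in $C^2$ on every ball.
\item[(ii)] If $P$ is a contraction, then the maps $P^n/p_n$ are bounded in $C^2$ on every ball.
\end{itemize}
\end{lemma}

\begin{proof}
By the Jordan form, $p_n$ is comparable to $(n+1)^j\lambda^n$ for some $j\ge0$. Hence
\begin{equation}\label{jordan}
  p_i\le K\lambda^{i-n}p_n\fa i\le n\,.
\end{equation}
Put $m_n:=\max_{0\le i\le n}p_i$. Applying \eqref{jordan} to $p_i$ if $\lambda>1$, and to $p_{n-1-i}$ if $\lambda<1$, we obtain $\sum_{i<n}p_{n-1-i}\,p_i^2\le K_0p_nm_n$. Let $c$ bound $\|D^2P\|$ on $B_1$, and put $K_1:=\max\{6cK_0,2\}$. We show by induction that
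\begin{equation}\label{second}
  \|D^2P^n(x)\|\le K_1p_nm_n\quad\text{whenever }|x|\le\frac1{K_1m_n}\,.
\end{equation}
For such $x$ and $i<n$, the induction hypothesis gives $\|DP^i(x)\|\le2p_i$ and $|P^i(x)|\le2p_i|x|\le1$. In the identity
\[
  D^2P^{i+1}=A\,D^2P^i+\big(DP(P^i)-A\big)D^2P^i+D^2P(P^i)[DP^i,DP^i]\,,
\]
the last two terms therefore have norms at most $2cp_i^2$ and $4cp_i^2$. Thus $\|D^2P^n(x)\|\le6c\sum_{i<n}p_{n-1-i}\,p_i^2$, which proves \eqref{second}.

Now fix a ball $B_\varrho$. In case (i), use \eqref{jordan} to choose $k$ with $K_1m_{n-k}\varrho\le p_n$ for all $n\ge k$. By \eqref{second}, the maps $P^{n-k}(\cdot/p_n)$ are bounded in $C^2(B_\varrho)$, and we compose with $P^k$. In case (ii), we have $m_n=1$. Choose $k$ with $P^k(B_\varrho)\subset B_{1/K_1}$. By \eqref{jordan} and \eqref{second}, the maps $P^{n-k}/p_n$ are bounded in $C^2(B_{1/K_1})$, and we precompose with $P^k$.
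\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\cS_0$ be the semigroup of all $C^2$ maps in $\cS_f$ that fix $0$, and put $\cL:=\{D\phi(0):\phi\in\cS_0\}$. If $\phi\in\cS_0$, then $\phi(y+\cdot)-\phi(y)\in\cS_0$, so $D\phi(y)\in\cL$ for all $y$. By Lemma~\ref{lem:diss}(ii), the semigroup $\cL$ contains every $\cL_t$, and so it is unbounded by Proposition~\ref{prop:spec}.

We call a vector $e\ne0$ \emph{$N$-tame} if
\[
  |\phi(e)|\le N\,\|D\phi(0)\|\,|e|\fa\phi\in\cS_0\,,
\]
and \emph{tame} if this holds for some $N$. After the preparations of Step~1, Steps~2--5 show that no vector is tame. Step~6 uses this to construct the sequence needed for Proposition~\ref{prop:crit}.

\emph{Step 1. Expanding and contracting maps.} The linear span $\cA$ of $\cL$ is an algebra containing the identity and all $Df(x)$. By irreducibility, $\cA v=\R^d$ for every $v\ne0$. Choose $\chi_1,\dots,\chi_m\in\cS_0$ whose derivatives $L_j:=D\chi_j(0)$ span $\cA$. By compactness, there is a $c_0\in(0,1]$ with
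\begin{equation}\label{irr}
  \max_j|XL_jv|\ge c_0\|X\|\,|v|\fa X\in\R^{d\times d},\ v\in\R^d\,.
\end{equation}

Some element of $\cL$ has spectral radius greater than $1$; we recall the standard argument (cf.~\cite{RR}). Otherwise the trace is bounded on $\cL$. Let $X\in\cA$ be a limit point of $A_n/\|A_n\|$, where $A_n\in\cL$ and $\|A_n\|\to\infty$. Then $\tr(XA)=0$ for all $A\in\cL$, and hence for all $A\in\cA$. So all powers of $XA$ have trace zero, and $XA$ is nilpotent. But if $Xv\ne0$, we can choose $A\in\cA$ with $AXv=v$, and then $XA$ fixes $Xv$, a contradiction.

Fix $P\in\cS_0$ such that $DP(0)$ has spectral radius greater than $1$, and put $p_n:=\|DP(0)^n\|\ge1$ and $q_n:=\|e^{nQ}\|$. Then $p_n\to\infty$ and $q_n\to0$. By Lemma~\ref{lem:dist}, the maps
\[
  \gamma_n:=P^n(\cdot/p_n)\quad\text{and}\quad\ell_n:=H^n/q_n
\]
are bounded in $C^2$ on every ball, and their derivatives at $0$ have norm $1$. Apply Taylor's formula and \eqref{irr} to $\gamma_n(p_n\chi_j(\cdot/p_n))$ and $\ell_n\circ\chi_j$. This gives a $\delta\in(0,R]$ such that for all $n\ge0$,
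\begin{align}
  \max_j|P^n\chi_j(e)|&\ge\tfrac12c_0p_n|e|&&\text{if }p_n|e|\le\delta\,,\label{up}\\
  \max_j|H^n\chi_j(e)|&\ge\tfrac12c_0q_n|e|&&\text{if }|e|\le\delta\,.\label{down}
\end{align}

\emph{Step 2. Tame vectors at all small scales.} Suppose that $e$ is $N_0$-tame. If $\psi\in\cS_0$ and $\psi(e)\ne0$, the chain rule shows that $\psi(e)$ is tame with constant $N_0\|D\psi(0)\|\,|e|/|\psi(e)|$. Applying $H^t$, we may therefore assume that $|e|\le\delta$. Choose $j_n$ attaining the maximum in \eqref{down}. The vectors $H^n\chi_{j_n}(e)$ are then $N$-tame with a common $N$. Their lengths are comparable to $q_n$, by \eqref{down} and the tameness of $e$. Since $q_{n+1}/q_n\ge\|e^{-Q}\|^{-1}$, there is a $c_1>0$ such that for every sufficiently small $s>0$, some $N$-tame vector has length in $[c_1s,s]$.

\emph{Step 3. A bounded limit map.} Along a subsequence, $\gamma_n\to\gamma$ and $\ell_n\to\ell$ in $C^1$ on every ball, and $|\gamma|\le R$ by Lemma~\ref{lem:diss}(i). By \eqref{irr}, we can fix $j$ such that the bounded $C^1$ map $F:=\ell\circ\chi_j\circ\gamma$ satisfies $DF(0)\ne0$. It is the locally $C^1$ limit of
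\[
  F_n:=q_n^{-1}\Psi_n(\cdot/p_n)\,,\qquad\text{where }\Psi_n:=H^n\circ\chi_j\circ P^n\in\cS_0\,.
\]
Hence all matrices $DF(y)$ lie in the closure $\cK$ of $\{tA:t>0,\ A\in\cL\}$, which is a semigroup.

We claim that for every $s>0$, there is a vector $v_s$ with $c_1s\le|v_s|\le s$ and
\begin{equation}\label{limit}
  \big|Y\big(F(y+Av_s)-F(y)\big)\big|\le Ns\,\|Y\,DF(y)A\|
\end{equation}
for all $y\in\R^d$, $A\in\cL$ and $Y\in\cK$. For large $n$, Step~2 provides $N$-tame vectors $e_n$ with $c_1s\le p_n|e_n|\le s$. Let $v_s$ be a limit point of $p_ne_n$. Given $A=D\phi(0)$ and $Y=D\psi(0)$ with $\phi,\psi\in\cS_0$, the map
\[
  u\mapsto\psi\big(\Psi_n(y/p_n+\phi(u))-\Psi_n(y/p_n)\big)
\]
lies in $\cS_0$ and has derivative $p_nq_nY\,DF_n(y)A$ at $0$. Tameness of $e_n$ gives
\[
  q_n^{-1}\Big|\psi\Big(q_n\big[F_n(y+p_n\phi(e_n))-F_n(y)\big]\Big)\Big|\le Ns\,\|Y\,DF_n(y)A\|\,.
\]
In the limit we obtain \eqref{limit} for $Y\in\cL$, and by homogeneity and continuity for $Y\in\cK$.

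\emph{Step 4. Reduction to minimal rank.} Let $\Pi$ be a nonzero element of $\cK$ of least rank $k$. By \eqref{irr}, there are $X=L_i\Pi$ and $Y=\Pi L_{i'}$ with $Y\,DF(0)X\ne0$. Their ranges $U$ and $V$ have dimension $k$, and
\[
  G:=Y\circ F|_U:U\to V
\]
is a bounded, nonconstant $C^1$ map. The linear maps $T:U\to V$ with $TX\in\cK$ form a closed cone, which contains every $DG(u)$. By minimality of $k$, its nonzero elements are invertible. Compactness of its unit sphere gives a constant $K$ with
\begin{equation}\label{qr}
  \|DG(u)\|^k\le K\,|\det DG(u)|\fa u\in U\,,
\end{equation}
where determinants refer to fixed orthonormal bases.

Write $X=\lim t_nA_n$ with $t_n>0$ and $A_n\in\cL$. Use \eqref{limit} with $st_n$ and $A_nA$ in place of $s$ and $A$, and let $v'_s$ be a limit point of $v_{st_n}/t_n$. Then $c_1s\le|v'_s|\le s$, and
\begin{equation}\label{key}
  |G(u+XAv'_s)-G(u)|\le Ns\,\|XA\|\,\|DG(u)\|\fa u\in U,\ A\in\cL\,.
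\end{equation}

\emph{Step 5. No vector is tame.} We first show that $\det DG$ does not change sign. Let $\cN:=\{u\in U:DG(u)=0\}$ and $\cT:=\{\xi\in U:\cN+\xi\subset\cN\}$. The set $\cT$ is closed, contains $0$, and is closed under addition.

Let $u\in\cN$ and $A\in\cL$ with $XAv'_s\ne0$. By \eqref{key}, $G$ is constant on the curve $t\mapsto u+XAe^{tQ}v'_s$, $t\ge0$. This curve is analytic, and it is not constant because it tends to $u$. So $G$ is not locally injective at $u+XAv'_s$, and \eqref{qr} shows that this point lies in $\cN$. Thus $XAv'_s\in\cT$ for all $s>0$ and $A\in\cL$.

Let $v\ne0$ be a limit point of $v'_s/s$ as $s\to0$. For $t\ge0$, the vector $tXAv$ is a limit point of $\lfloor t/s\rfloor XAv'_s$. Hence $\cT$ contains the convex cone $\Gamma$ generated by $X\cL v$, and $\Gamma-\Gamma=X\cA v=U$. The set $U\setminus\cN$ is invariant under subtraction of elements of $\Gamma$. Given $u,u'\in U\setminus\cN$, write $u-u'=\xi-\xi'$ with $\xi,\xi'\in\Gamma$. The segments from $u$ and $u'$ to $u-\xi=u'-\xi'$ then avoid $\cN$. So $U\setminus\cN$ is connected, and after a choice of orientation, $\det DG\ge0$ everywhere.

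If $k\ge2$, then \eqref{qr} and Liouville's theorem (see Appendix) imply that $G$ is constant, a contradiction.

If $k=1$, identify $U$ and $V$ with $\R$. Then $G$ is monotone, with total variation $\Delta\in(0,\infty)$. By \eqref{irr}, one of the vectors $\xi_s=XL_jv'_s$ satisfies $|\xi_s|\ge c_0c_1\|X\|s$. So \eqref{key} gives
\[
  |G(u+\xi_s)-G(u)|\le N'|\xi_s|\,|G'(u)|\,,
\]
with $N'$ independent of $s$ and $u$. Let $I_s:=\{-\tau\xi_s:\frac13\le\tau\le\frac23\}$. For large $s$ and $u\in I_s$, the points $u$ and $u+\xi_s$ lie far out on opposite sides of $0$, so the left-hand side is at least $\Delta/2$. Hence $\int_{I_s}|G'|\ge\Delta/(6N')$. This is impossible, because $G'$ is integrable and $I_s$ leaves every compact set.

\emph{Step 6. Construction of the sequence.} Put $r:=c_0\delta/(2p_1)<\delta$. There is a constant $K_2$ such that for every $e$ with $0<|e|\le R$, some $\psi\in\cS_0$ satisfies
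\begin{equation}\label{restore}
  |\psi(e)|>r\quad\text{and}\quad\|D\psi(0)\|\le K_2/|e|\,.
\end{equation}
Indeed, if $|e|>\delta$, take $\psi=\id$. Otherwise, let $n$ be maximal with $p_n|e|\le\delta$. Then $p_n|e|>\delta/p_1$, and we take $\psi=P^n\circ\chi_j$ with $j$ from \eqref{up}.

Now let $|e|=r$. Since $e$ is not tame, some $\phi\in\cS_0$ satisfies $|\phi(e)|>2K_2\|D\phi(0)\|$. By Lemma~\ref{lem:diss}(i), $|\phi(e)|\le R$. Applying \eqref{restore} to $\phi(e)$, we obtain $\Theta=\psi\circ\phi\in\cS_0$ with
\[
  |\Theta(e)|>r\quad\text{and}\quad\|D\Theta(0)\|<\tfrac12\,.
\]
By compactness, finitely many maps $\Theta$ suffice for all $e$ with $|e|=r$, and they all have Lipschitz constant at most $\frac12$ on some ball $B_\eta$. For a suitable $t\ge0$, we have $|H^t\Theta(e)|=r$, so the construction can be repeated. For a fixed $e$, this yields $\phi_n\in\cS_0$ with
\[
  \phi_n(B_\eta)\subset B_{2^{-n}\eta}\quad\text{and}\quad|\phi_n(e)-\phi_n(0)|=r\,.
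\]
The collapse set of $(\phi_n)$ contains $0$ and is not $\R^d$, so Proposition~\ref{prop:crit} applies.
\end{proof}

The following example shows that the conditions on the spectrum and on invariant subspaces are needed.

\begin{example}
The drift $-x^3$ has $\sup\Sigma=0$, and by Theorem~\ref{thm:poly} it is uniformly equivalent to $-x-x^3$. The dissipative drifts $(x_1-x_1^3,-x_2)$ and $(x_1-x_1^3,-2x_2)$ have $\sup\Sigma=1$ and are not translates of each other. They are uniformly equivalent by Theorem~\ref{thm:stab}, applied to the second coordinate.
\end{example}

\begin{example}[Hopf normal form]
Identify $\R^2$ with $\mathbb C$, and let
\[
  f(z)=(\alpha+i\beta)z-(\nu+i\eta)|z|^2z\,,\qquad\nu>0\,.
\]
This is a drift, since $\frac{\rmd}{\rmd t}|z-w|^2\le-2\nu|z|^4+O(1+|z|^3)$ on bounded time intervals. Suppose that it has a random fixed point, as is the case when the top Lyapunov exponent is negative \cite[Theorems~A and~B]{DELR}. We show that
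\[
  \sup\Sigma=\begin{cases}\alpha&\text{if }|\eta|\le\sqrt3\,\nu\,,\\ \infty&\text{if }|\eta|>\sqrt3\,\nu\,,\end{cases}
\]
and that the system is rigid whenever $\sup\Sigma>0$. The two regimes of growth were found in \cite{DELR} for small and for sufficiently large shear $\eta$.

We have $Df(z)v=(\alpha+i\beta)v-(\nu+i\eta)(2|z|^2v+z^2\bar v)$. Differences of Jacobians include both $v\mapsto\bar v$ and $v\mapsto i\bar v$, so $f$ is irreducible. For $|v|=1$,
\[
  \langle Df(z)v,v\rangle=\alpha-2\nu|z|^2-\operatorname{Re}\big((\nu+i\eta)z^2\bar v^2\big)\,.
\]
If $|\eta|\le\sqrt3\,\nu$, this is at most $\alpha$, with equality at $z=0$, so $\Lambda(f)=\alpha$. Moreover, along a line parallel to $v$, the function $\alpha-\langle Df\,v,v\rangle$ is a nonnegative quadratic polynomial with leading coefficient $3\nu$. Its integral over a segment of length $l$ is thus at least $\nu l^3/4$. So $f$ is dissipative, and Theorem~\ref{thm:rigid} applies.

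If $|\eta|>\sqrt3\,\nu$, choose a path $z(t)$ of constant modulus at a suitable fixed angle to $v(t)$. It produces the growth rate $\alpha+(\sqrt{\nu^2+\eta^2}-2\nu)|z|^2$, so $\Lambda(f)=\infty$. For rigidity, we use the familiar bistability under periodic forcing. With $\dot w=ce^{i(\beta-\eta T)t}$, the equation in the rotating frame is
\[
  \dot\zeta=(\alpha+i\eta T)\zeta-(\nu+i\eta)|\zeta|^2\zeta+c\,.
\]
Its equilibria correspond to the roots $s=|\zeta|^2$ of $\pi(s):=s\big((\alpha-\nu s)^2+\eta^2(T-s)^2\big)=|c|^2$. The Jacobian there has determinant $\pi'(s)$ and trace $2(\alpha-2\nu s)$. As $T\to\infty$, the polynomial $T^{-3}\pi(Ts)$ tends to $s(\nu^2s^2+\eta^2(1-s)^2)$, which has two positive critical points because $\eta^2>3\nu^2$. For large $T$ and suitable $c$, there are therefore three equilibria, and the outermost is a sink. Proposition~\ref{prop:crit} applies to the sequence $\vp_f(n,w)$.
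\end{example}

\section{Structural stability and hyperbolicity}\label{sec:stab}

We now use rigidity to characterise structural stability. No irreducibility is assumed in this section.

\begin{definition}[Uniform structural stability]
The pair $(f,a)$ is \emph{uniformly structurally stable} if there is an $\eta>0$ such that every drift $g$ with $\sup_x\big(|g(x)-f(x)|+\|Dg(x)-Df(x)\|\big)<\eta$ has a random fixed point $b$ for which $(g,b)$ and $(f,a)$ are uniformly equivalent.
\end{definition}

\begin{theorem}[Stability theorem]\label{thm:stab}
Let $f\in C^2(\R^d,\R^d)$ be dissipative with bounded Jacobian, and let $a$ be a random fixed point with dichotomy spectrum $\Sigma$. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $0\notin\Sigma$.
\item[(ii)] $\sup\Sigma<0$.
\item[(iii)] $(f,a)$ is uniformly structurally stable.
\end{itemize}
If they hold, then $(f,a)$ is uniformly equivalent to $\rmd x=-x\,\rmd t+\rmd W_t$ with its random fixed point $o$.
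\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (ii). Clearly (ii) implies (i). Suppose that there is an exponential dichotomy with growth rate $0$. If its projector is not $\id$, then $\|\Phi(t,\omega)\|\ge K^{-1}e^{\eps t}$ almost surely, for some $K,\eps>0$ and all $t\ge0$. But the contraction $e^{tQ}$ lies in the closure of $\cL_t$ by the Lie product formula, which contradicts Proposition~\ref{prop:spec} for large $t$. So the projector is $\id$, and $\Lambda(f)<0$.

(ii) $\Rightarrow$ (iii). We combine an adapted norm with the crossing time construction that is standard in the nonautonomous theory (cf.~\cite{Palmer1}). Let $\Lambda(f)<-2\eps<0$, and define the norm
\[
  \|v\|_*:=\sup_{t\ge0}\,\sup_{A\in\cL_t}e^{2\eps t}|Av|\,.
\]
Then $\|e^{tDf(x)}\|_*\le e^{-2\eps t}$, so the logarithmic norm of each $Df(x)$ is at most $-2\eps$. If $g$ is close enough to $f$, the logarithmic norm of each $Dg(x)$, and of each average of these matrices, is at most $-\eps$. Since $Dg$ is bounded, solutions exist for all $t\in\R$. For some $L$, the difference $u$ of two solutions with the same noise satisfies
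\begin{equation}\label{twosided}
  e^{-Lt}\|u(s)\|_*\le\|u(s+t)\|_*\le e^{-\eps t}\|u(s)\|_*\fa s\in\R,\ t\ge0\,.
\end{equation}
For every $\omega$ of at most polynomial growth, \eqref{twosided} shows that $\vp_g(t,\theta_{-t}\omega)0$ is Cauchy as $t\to\infty$. Its limit $b(\omega)$ is a random fixed point. It is the only one, because the difference of two random fixed points is stationary and tends to zero.

For $x\ne b(\omega)$, put $u(t):=\vp_g(t,\omega)x-b(\theta_t\omega)$. By \eqref{twosided}, there is a unique $\tau$ with $\|u(\tau)\|_*=1$, and it is continuous in $x$ and measurable in $\omega$. Define
\[
  h_\omega(x):=o(\omega)+e^\tau u(\tau)\,,\qquad h_\omega(b(\omega)):=o(\omega)\,.
\]
Advancing the solution by time $t$ replaces $\tau$ with $\tau-t$, which gives the conjugacy relation. The inverse map sends $o(\omega)+e^\tau v$, where $\|v\|_*=1$, to $\vp_g(\tau,\omega)^{-1}(b(\theta_\tau\omega)+v)$. Finally, $\|h_\omega(x)-o(\omega)\|_*=e^\tau$. We have $\|x-b(\omega)\|_*\le1$ if and only if $\tau\le0$, and then $e^{L\tau}\le\|x-b(\omega)\|_*\le e^{\eps\tau}$. So $h$ is a uniform conjugacy. Since this applies to $f$ as well, (iii) and the last assertion follow.

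(iii) $\Rightarrow$ (ii). Suppose that $\Lambda(f)\ge0$, and let $\eps>0$. The bounded set $\cL_1$ has joint spectral radius at least $1$. By the Berger--Wang theorem (see Appendix), some $A\in\cL_n$ has spectral radius greater than $e^{-\eps n}$. The product $A$ involves finitely many points $x_i$. Add to $f$ smooth bump functions with small disjoint supports and $C^1$ norm $O(\eps)$, chosen so that the resulting drift $g$ has two properties:
\begin{itemize}
\item[(a)] $Dg(x_i)=Df(x_i)+\eps\id$ for all $i$.
\item[(b)] The Jacobians of $g$ at two further points generate the full matrix algebra.
\end{itemize}
Property (b) can be achieved because such pairs of matrices form a nonempty Zariski open set. Then $g$ is dissipative and irreducible. Also $\Lambda(g)>0$, since the product corresponding to $A$ is now $e^{\eps n}A$.

If (iii) holds and $\eps$ is small, then $g$ and all drifts near $g$ are uniformly equivalent to $f$, and hence to each other. By Theorem~\ref{thm:rigid}, all drifts near $g$ are translates of $g$. But for a fixed $y\ne0$, the set $\{(g(c),g(c+y)):c\in\R^d\}$ has measure zero in $\R^{2d}$. So an arbitrarily small change of $g$ near $0$ and $y$ gives a drift that is not a translate of $g$, a contradiction.
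\end{proof}

\section{Polynomial drifts and the random pitchfork bifurcation}\label{sec:poly}

In this section, $d=1$, and $\cP$ denotes the set of real polynomials of odd degree with negative leading coefficient. The difference $u$ of two solutions $x+u$ and $x$ satisfies
\[
  \dot u=-r_f(x,u)\,u\,,\qquad\text{where }r_f(x,u):=-\int_0^1f'(x+\tau u)\,\rmd\tau\,.
\]
Let $f\in\cP$ have degree $n\ge3$. The form $\int_0^1(x+\tau u)^{n-1}\,\rmd\tau$ is positive for $(x,u)\ne0$, so there are $c,K>0$ with
\begin{equation}\label{rate}
  c(|x|+|u|)^{n-1}-K\le r_f(x,u)\le K(1+|x|+|u|)^{n-1}\,.
\end{equation}
In particular, all elements of $\cP$ are dissipative. If $f'\le0$, then $r_f(x,u)$ is the $L^1[0,1]$ norm of the polynomial $\tau\mapsto f'(x+\tau u)$. This norm dominates a multiple of the leading coefficient, so after decreasing $c$,
\begin{equation}\label{rate2}
  r_f(x,u)\ge c|u|^{n-1}\,.
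\end{equation}

\subsection{Solutions coming from infinity}

By \eqref{rate}, the distance between two solutions at a time $s>0$ is bounded independently of their initial values. Hence the monotone limits
\[
  X_f^\pm(s,\omega):=\lim_{x\to\pm\infty}\vp_f(s,\theta_{-s}\omega)x
\]
are finite, and they satisfy
\begin{equation}\label{cocycle}
  \vp_f(t,\omega)X_f^\pm(s,\omega)=X_f^\pm(s+t,\theta_t\omega)\,.
\end{equation}

\begin{lemma}\label{lem:infty}
Let $f\in\cP$ have degree $n\ge3$. Then $f$ has an almost surely unique random fixed point $a_f$. On a $\theta$-invariant set of full measure, $X_f^+(\cdot,\omega)$ is a decreasing homeomorphism from $(0,\infty)$ onto $(a_f(\omega),\infty)$, and $X_f^-(\cdot,\omega)$ is an increasing homeomorphism from $(0,\infty)$ onto $(-\infty,a_f(\omega))$.
\end{lemma}

\begin{proof}
The first part is the argument of \cite{CF}. Since $\vp_f$ strictly preserves order, \eqref{cocycle} shows that $X_f^+$ strictly decreases and $X_f^-$ strictly increases in $s$. Their limits $a^+\ge a^-$ as $s\to\infty$ are random fixed points, and every random fixed point lies between them. Both have the unique stationary distribution as their law. So the set $\{a^+=a^-\}$ has full measure, and it is invariant by injectivity.

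For $\omega$ in this set, it remains to show that $X_f^+(\cdot,\omega)$ takes every value $x>a_f(\omega)$; the proof for $X_f^-$ is the same. For large $s$, the point $x$ is not in the range of $\vp_f(s,\theta_{-s}\omega)$. The backward solution through $x$ stays above $a_f(\theta_t\omega)$, so it tends to $+\infty$ at some time $-s_0<0$. The solution $t\mapsto X_f^+(s_0+t,\theta_t\omega)$ does the same. It thus suffices to show that at most one solution $x(t)$ tends to $+\infty$ as $t\downarrow0$, for a given path $w$.

The function $v:=(x-w)^{1-n}$ satisfies $\dot v=\Psi(t,v^{1/(n-1)})$, where
\[
  \Psi(t,\zeta):=(1-n)\,\zeta^nf\big(\zeta^{-1}+w(t)\big)\,.
\]
This is a polynomial in $\zeta$ with continuous coefficients, and $\Psi(t,0)$ is a positive constant. Hence $v(t)$ is comparable to $t$ near $0$. Two such functions satisfy $|\dot v_1-\dot v_2|\le Kt^{1/(n-1)-1}|v_1-v_2|$. The factor is integrable at $0$, so Gronwall's inequality gives $v_1=v_2$.
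\end{proof}

Linear elements of $\cP$ also have unique random fixed points, by the proof of Theorem~\ref{thm:stab}. We therefore omit the fixed points from the notation.

\subsection{The classification}

\begin{theorem}[Classification of polynomial drifts]\label{thm:poly}
Let $f,g\in\cP$. Then the following statements hold:
\begin{itemize}
\item[(i)] $f$ and $g$ are topologically equivalent if and only if both have degree $1$ or both have degree at least $3$.
\item[(ii)] $f$ and $g$ are uniformly equivalent if and only if at least one of the following conditions holds:
\begin{itemize}
\item[(a)] $g$ is a translate of $f$.
\item[(b)] Both have degree $1$.
\item[(c)] $f'\le0$ and $g'\le0$ on $\R$, and $f,g$ have the same leading term.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
(i) Linear drifts are uniformly equivalent by Theorem~\ref{thm:stab}. Their time-$1$ maps are surjective, while those of drifts of degree at least $3$ have bounded range. A conjugacy preserves surjectivity. If both degrees are at least $3$, then Lemma~\ref{lem:infty} and \eqref{cocycle} show that
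\begin{equation}\label{canon}
  h_\omega\big(X_f^\pm(s,\omega)\big):=X_g^\pm(s,\omega)\,,\qquad h_\omega(a_f(\omega)):=a_g(\omega)
\end{equation}
defines a conjugacy. It is measurable because $X_f^\pm$ and $X_g^\pm$ are measurable in $\omega$, and continuous and strictly monotone in $s$.

(ii) \emph{Sufficiency.} Only case (c) with degree $n\ge3$ remains, and we show that \eqref{canon} is uniform. Let $x$ and $x+z$ solve the equations for $f$ and $g$ with the same noise and the same initial value. Then
\[
  \dot z=-r_g(x,z)z+(g-f)(x)\,.
\]
Since $g-f$ has degree at most $n-1$, it follows from \eqref{rate} that there is a $D$ such that $|z|$ decreases whenever $|z|\ge D$. Hence $|z|\le D$. Passing to limits, we get $|X_f^\pm-X_g^\pm|\le D$ and $|a_f-a_g|\le D$.

Fix $s$ and $\omega$. For $0<t\le s$, put
\[
  u(t):=X_f^+(t,\theta_{t-s}\omega)-a_f(\theta_{t-s}\omega)\,,
\]
and define $v(t)$ in the same way for $g$. Then $|u-v|\le2D$. Since $r_g\ge0$, the bounds \eqref{rate} give
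\[
  r_f(a_f,u)\le K_1\big(1+r_g(a_g,v)\big)
\]
with a deterministic constant $K_1$. Suppose that $u(s)<1$, and choose $t_0\in(0,s)$ with $u(t_0)=1$. Then $v(t_0)\le1+2D$, and integration over $[t_0,s]$ yields
\[
  \ln\frac1{u(s)}\le K_1\Big(s+\ln\frac{1+2D}{v(s)}\Big)\,.
\]
On the other hand, \eqref{rate2} gives $\dot v\le-cv^n$. Together,
\[
  v(s)\le\min\Big\{\big(c(n-1)s\big)^{-1/(n-1)},\ (1+2D)\,e^s\,u(s)^{1/K_1}\Big\}\,.
\]
The first term is small for large $s$, and the second is small for bounded $s$ and small $u(s)$. So $v(s)\to0$ as $u(s)\to0$, uniformly in $s$ and $\omega$. The same argument applies to $X^-$, and with $f$ and $g$ exchanged.

\emph{Necessity.} Let $f$ and $g$ be uniformly equivalent. If $f'$ or $g'$ is positive somewhere, then (a) holds by Proposition~\ref{prop:spec} and Theorem~\ref{thm:rigid}. Otherwise, suppose that (b) and (c) both fail. After exchanging $f$ and $g$ if necessary, $g$ has leading term $-qx^m$ with $m\ge3$, and $f(x)/x^m\to-p$ as $x\to\infty$, where $0\le p<q$.

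For $\vartheta>0$ and $y>0$, the time-$\vartheta y^{-m}$ maps of $\dot u=f(y+u)$ and $\dot u=g(y+u)$ form an element of $\cS_{f,g}$. As $y\to\infty$, they converge to the translations by $-p\vartheta$ and $-q\vartheta$. Composing with a common translation, we find that $\cS_{f,g}$ contains $(\id,\ x\mapsto x-j)$ for every $j>0$. It therefore contains the pairs
\[
  \phi_j:=\vp_f(1,0)\,,\qquad\psi_j:=\vp_g(1,0)(\cdot-j)\,.
\]
The collapse set of $(\phi_j)$ is empty. The maps $\psi_j$ converge locally uniformly to the constant $X_g^-(1,0)$, so their collapse set is $\R$. This contradicts Lemma~\ref{lem:collapse}.
\end{proof}

\begin{corollary}[Random pitchfork bifurcation, complete description]
All systems \eqref{pitch} are topologically equivalent. Those with parameters $(\alpha,\sigma)$ and $(\beta,\tau)$ are uniformly equivalent if and only if $\sigma=\tau$ and $\max\{\alpha,0\}=\max\{\beta,0\}$.
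\end{corollary}

\begin{proof}
The substitution $x=\sigma y$ turns \eqref{pitch} into \eqref{sde} with drift $\alpha y-\sigma^2y^3$. This drift is decreasing if and only if $\alpha\le0$. Two drifts of this form are translates only if they are equal, since neither has a quadratic term. Now apply Theorem~\ref{thm:poly}.
\end{proof}

\begin{remark}
Theorem~5.2 in the first arXiv version of \cite{CDLR} states that for small $|\alpha|$, the system \eqref{pitch} is topologically equivalent to the flow $e^{-t}x$. This cannot hold with homeomorphisms of $\R$, because the time-$t$ maps of \eqref{pitch} are not surjective. The conclusion drawn there, that these systems are equivalent to each other, is correct, and by the corollary it holds for all parameters.
\end{remark}

\section*{Appendix}

\emph{The noise.} Let $\Omega$ be the space of continuous paths $\omega:\R\to\R^d$ with $\omega(0)=0$, equipped with Wiener measure. The shifts $\theta_t\omega:=\omega(t+\cdot)-\omega(t)$ preserve this measure and are ergodic for $t\ne0$. The $\sigma$-algebra $\cF_{-\infty}^0$ is generated by $\omega|_{(-\infty,0]}$. It is independent of $\omega|_{[0,t]}$, whose law has full support among the continuous paths starting at $0$. For $d=1$ and $f\in\cP$, equation \eqref{sde} has a unique stationary distribution, with density proportional to $\exp\big(2\int_0^xf\big)$. We refer to \cite{Arnold} for these facts.

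\emph{The dichotomy spectrum.} Following \cite{CDLR}, a linear cocycle $\Phi$ has an \emph{exponential dichotomy} with growth rate $\gamma\in\R$ if there are an invariant measurable projector $P(\omega)$ and constants $K,\eps>0$ such that, almost surely,
\begin{align*}
  \|\Phi(t,\omega)P(\omega)\|&\le Ke^{(\gamma-\eps)t}\fa t\ge0\,,\\
  \|\Phi(t,\omega)(\id-P(\omega))\|&\le Ke^{(\gamma+\eps)t}\fa t\le0\,.
\end{align*}
The growth rate $\infty$ (respectively $-\infty$) is admitted if this holds for some $\gamma\in\R$ with $P=\id$ (respectively $P=0$). The spectrum $\Sigma$ consists of all $\gamma\in[-\infty,\infty]$ that are not growth rates of an exponential dichotomy, and it is \emph{hyperbolic} if $0\notin\Sigma$. The rank of $P$ is almost surely constant, and it does not vary on an interval disjoint from $\Sigma$ \cite[Proposition~2.1 and Lemma~3.3]{CDLR}.

\emph{Liouville's theorem for quasiregular maps} \cite{Resh,Rickman}. Let $k\ge2$, and let $G\in C^1(\R^k,\R^k)$ satisfy $\|DG\|^k\le K\det DG$ everywhere, for some constant $K$. If $G$ is bounded, then it is constant.

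\emph{The Berger--Wang theorem} \cite{BW}. Let $\mathcal M$ be a bounded set of square matrices, and let $\rho$ denote the spectral radius. Then the joint spectral radius of $\mathcal M$, which is the left-hand side below, satisfies
\[
  \lim_{n\to\infty}\,\sup_{A_i\in\mathcal M}\|A_1\cdots A_n\|^{1/n}=\limsup_{n\to\infty}\,\sup_{A_i\in\mathcal M}\rho(A_1\cdots A_n)^{1/n}\,.
\]

\end{document}
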